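# Zipf's Law and Pay Scales in Knowledge Hierarchies of Endogenous Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firm sizes follow Zipf's law and high wages follow a Pareto law. Hierarchical explanations of these facts take the span of control, the pay step between layers, or the number of layers as given. We derive both laws in the Garicano–Rossi-Hansberg economy when competitive firms choose all three, for every skill density that is positive and Hölder continuous on a bounded support. There are three results. First, as the communication cost $h$ falls, the number of layers grows in proportion to $h^{-1}\log(1/h)$, and the density of firm sizes equals the Zipf density up to a factor $1+O(h)$ on its whole support. Second, for any fixed $h$, as unsolved problems become costly, the span of control and the pay step converge to constants $s$ and $b$ away from the two ends of the hierarchy. These constants satisfy $s^b=b^s$, and wages are Pareto with exponent $s/b$. Third, cheaper communication weakly raises $s$ and lowers $b$. With uniform skills on an interval of length $\Delta$, the pay step is $b=\min\{e,1/(1-h\Delta)\}$.

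## 1. Introduction

The number of firms with more than $x$ employees is roughly proportional to $1/x$ (Axtell 2001). High salaries have a Pareto tail (Lydall 1959), and executive pay grows as a power of the size of the organization managed (Roberts 1956). Simon (1979) argued that static profit-maximizing theory accounts for the firm-size and executive-pay regularities only through special assumptions, such as a suitably chosen distribution of managerial talent.

Hierarchy is a natural candidate for an explanation without such assumptions. If every manager has $s$ subordinates and earns $b$ times their wage, then wages are Pareto with exponent $\log s/\log b$ (Simon 1957, Lydall 1959). This argument does not say why a labor market would keep $s$ and $b$ constant. Geerolf (2017) showed that knowledge hierarchies generate Pareto firm sizes from bounded skills. His exponent exceeds one for each given number of layers, and Zipf's law appears when that number is subsequently sent to infinity.

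The number of layers, however, is a choice. A fall in communication costs widens spans and also makes new layers profitable, and each new layer changes who reports to the head of the firm. A limit taken with the number of layers held fixed therefore need not describe the market outcome.

Our question is the following: *Do Zipf's law and the Simon–Lydall pay scale arise in competitive equilibrium when firms may use any number of layers?* We show that both do, the first when communication is cheap and the second when stakes are high. We measure an agent's position in the hierarchy on a continuous scale. Market clearing then becomes a delay differential equation, and wages solve a companion equation that runs down from the top. The two equations share the characteristic equation $\lambda e^{-\lambda}=\kappa$. Equilibrium selects its larger root for employment and its smaller root for pay, which ties the span of control to the pay step.

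Section 2 discusses earlier work, and Section 3 sets out the economy. Sections 4 and 5 treat cheap communication and high stakes, and Section 6 concludes. The proofs are in the appendices.

## 2. Literature Review

Three bodies of work are relevant: knowledge hierarchies, theories of size and pay distributions, and delay equations.

Garicano (2000) introduced hierarchies in which unsolved problems are passed upward. With identical agents and exponential problem difficulty, his model already yields constant managerial spans. We use the version with heterogeneous, exogenous skills of Garicano and Rossi-Hansberg (2004). Positive sorting, the stratification of skills into layers, and the basic existence and uniqueness theory are due to them (see also Garicano and Rossi-Hansberg 2006). Lemma 1 recasts that structure in the form we need, and our contribution is the distributional results that follow it. Related models have been applied to automation and top incomes (Suh 2023) and, with two layers, to artificial intelligence (Ide and Talamàs 2025).

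Our closest predecessor is Geerolf (2017). The insight that this technology produces power laws when the skill density is positive at the top is his, as is Zipf's law in the iterated limit described above. We prove Zipf's law along the equilibrium path with freely chosen depth. We also obtain a uniform error bound for the density, the range over which the law holds, and the equilibrium number of layers.

Other explanations of Zipf's law rely on random growth (Gabaix 1999, Luttmer 2007) or on Pareto talent (Lucas 1978). Gabaix and Landier (2008) derive the relation between pay and size from bounded talent, taking firm sizes as given. Calvo and Wellisz (1979), Rosen (1982) and Qian (1994) explain why pay rises with rank, and a span of $e$ appears in a benchmark case of Qian's monitoring model. Recent uses of the Simon–Lydall model, such as Fix (2021), treat the span and the pay scale as separate parameters. We know of no earlier derivation of the restriction $s^b=b^s$.

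Finally, we borrow several classical tools. The threshold $1/e$ and the half-step estimate in Lemma A.2(b) come from the oscillation theory of delay equations (Ladas et al. 1983, Győri and Ladas 1991). We also use Doeblin's minorization argument and Bernstein's theorem on completely monotone functions (Feller 1971).

## 3. Model: Hierarchies with Any Number of Layers

There is a unit mass of agents, each with one unit of time. Problem difficulty is uniform on $[0,1]$, and an agent with knowledge $z$ solves the problems of difficulty at most $z$. We describe her by her *knowledge gap* $u=1-z$. Gaps have a strictly positive, Hölder continuous density $g$ on $[0,\Delta]$, where $0<\Delta\le1$. Let $Q:[0,1]\to[0,\Delta]$ be their quantile function, and write $q=Q'$ and $q_0=q(0)=1/g(0)$.

A *hierarchy* is a finite sequence of gaps $u_0>u_1>\dots>u_L$ with $L\ge0$. Workers of type $u_0$ spend one unit of time per problem. Each unsolved problem goes to the next layer, where it takes $h\in(0,1)$ units of a manager's time. A solved problem yields $1$, and a problem that nobody solves causes a loss $V-1\ge0$. We call $V$ the *stake*. The standard model has $V=1$.

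Given a wage schedule $W$, profit per problem is

$$
1-Vu_L-W(u_0)-\sum_{l=1}^{L}hu_{l-1}W(u_l). \tag{1}
$$

An *equilibrium* consists of a bounded measurable wage schedule and a measure on hierarchies, which records the mass of problems that each handles. No hierarchy earns a positive profit, almost every hierarchy in use breaks even, and demand for each set of types equals supply. A *firm* is a hierarchy scaled to have one head. Its *size* is its number of workers, which is $1/(hu_{L-1})$ when $L\ge1$.

To describe the equilibrium, we give each agent a *position* $r\ge0$ that increases with her knowledge. Let $R(r)$ be the mass of agents above position $r$, and let $X(r)=Q(R(r))$ be the gap at that position. Put $X=1/h$ on $[-1,0)$. For a mass $N\in(0,1]$ of workers, define $R$ by

$$
R(0)=1,\qquad R'(r)=-hN\,X(r-1). \tag{2}
$$

This equation is solved one unit interval at a time, starting from $R(r)=1-Nr$ on $[0,1]$. The *depth* $D=D(N)\in[1,\infty]$ is the first zero of $R$, and we set $R=X=0$ beyond $D$. When $D<\infty$, define a continuous function $w$ from the top down by

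$$
w(r)=\frac Vh\quad(r\ge D),\qquad w'(r)=hN\,q(R(r))\,w(r+1)\quad(0\le r<D). \tag{3}
$$

**Lemma 1.** *An equilibrium exists and is unique up to null sets. It is given by (2) and (3) for some $N\in(0,1)$ with $D<\infty$. Positions in $[0,1)$ are workers. Position $r$ earns $w(r)$ and reports to position $r+1$ whenever $r+1<D$. Every firm has $\lceil D\rceil$ or $\lceil D\rceil-1$ layers.*

Equation (2) says that the managers at position $r$ are just numerous enough to handle the problems left by position $r-1$. Equation (3) says that extra knowledge is paid the value of the time it saves one layer up. At the top, it is paid the value of the extra problems it solves.

## 4. Cheap Communication

In this section $g$ is fixed and $h\to0$. All estimates are uniform in $V\ge1$, so they cover the standard model.

### 4.1. Impact on the Number of Layers

**Proposition 1.** *As $h\to0$,*

$$
D=(1+O(h))\,\frac{g(0)}{h}\,\log\frac Vh .
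$$

Depth is determined by the range of wages. Workers earn about $1$, and the best agent earns $V/h$. When communication is cheap, competition permits a raise of only about $h/g(0)$ per layer. The hierarchy must be deep enough for these raises to cover the range.

### 4.2. Impact on the Firm Size Distribution

Heads of firms occupy the positions $r\in[D-1,D)$, and the firm headed by $r$ has size $S(r)=1/(hX(r-1))$. Sizes therefore range from $S_{\min}=S(D-1)$ to $S_{\max}=S(D)$.

**Proposition 2 (Zipf's law).** *For small $h$, the distribution of firm sizes has a density $f$, and as $h\to0$,*

$$
f(x)=(1+O(h))\,\frac{S_{\min}}{x^2}\qquad\text{uniformly for }S_{\min}\le x\le S_{\max}.
$$

*Moreover, $S_{\max}/S_{\min}\sim g(0)\,h^{-1}\log(1/h)$. In particular, for every $x\ge1$, the share of firms larger than $xS_{\min}$ converges to $1/x$.*

The exponent is exactly one, and the approximation holds from the smallest firm to the largest. The reason is that each layer averages over the composition of the layer below it. After many layers, the mass of agents falls with position at an almost constant exponential rate, whatever the shape of $g$. By (2), a firm's rank times its size is $R(r)S(r)=NR(r)/|R'(r)|$, which is then almost constant except among the very largest firms. This averaging works more slowly as $h$ falls. The proof shows that equilibrium depth grows fast enough to complete it.

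## 5. High Stakes

We now fix $g$ and any $h\in(0,1)$, and let $V\to\infty$.

### 5.1. Impact on Spans of Control and Pay

A manager at position $r$ has $X(r-2)/X(r-1)$ direct subordinates. We call this her *span of control*, and we call $w(r)/w(r-1)$ her *pay step*.

**Proposition 3 (The Simon–Lydall pay scale).** *There are constants $1<b\le e\le s$, depending only on $h$ and $g$, that satisfy*

$$
s^{\,b}=b^{\,s}
$$

*and have the following properties.*

*(a) For each $\varepsilon>0$ there is a $T$ such that, whenever $V\ge T$ and $T\le r\le D-T$,*

$$
\Big|-\frac{R'(r)}{R(r)}-\log s\Big|<\varepsilon,\qquad \Big|\frac{w'(r)}{w(r)}-\log b\Big|<\varepsilon .
$$

*(b) As $V\to\infty$, $D\sim\log V/\log b$.*

Part (a) thus applies to all but a bounded number of layers in an increasingly deep hierarchy. To express it in observable terms, note that $R(r)$ is the share of agents who earn more than $w(r)$. Also, $S(r)=1/(hX(r-1))$ is the number of workers below a manager at position $r$.

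**Corollary 1.** *As $V$, $r$ and $D-r$ tend to infinity:*

*(a) the span of control tends to $s$, and the pay step tends to $b$;*

*(b) the local Pareto exponent of wages, $-d\log R/d\log w$, tends to $s/b$;*

*(c) the elasticity of pay with respect to workers supervised, $d\log w/d\log S$, tends to $b/s$.*

The two constants that Simon and Lydall assumed are therefore equilibrium outcomes, and they cannot vary separately. A Pareto exponent $\alpha>1$ forces $b=\alpha^{1/(\alpha-1)}$ and $s=\alpha^{\alpha/(\alpha-1)}$, whatever the skill distribution and the communication cost.

### 5.2. Impact of Communication Costs on the Pay Scale

**Proposition 4.** *(a) For fixed $g$, the pay step $b$ is nondecreasing in $h$ and the span $s$ is nonincreasing. If $h\le g(0)/e$, then $b<e<s$. As $h\to0$, $b\to1$ and $s\to\infty$.*

*(b) If gaps are uniform on $[0,\Delta]$, then*

$$
b=\min\Big\{e,\ \frac1{1-h\Delta}\Big\}.
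$$

Under uniform skills the economy has two regimes. Below $h\Delta=1-1/e$, costlier communication or more dispersed skills make the wage tail heavier. Above that threshold, the span and the pay step both equal $e$, and the wage exponent stays at one. Table 1 gives examples.

**Table 1.** Limiting pay scales under uniform skills

| $h\Delta$ | Pay step $b$ | Span $s$ | Pareto exponent | Pay elasticity |
|---|---|---|---|---|
| $1-1/\sqrt3$ | $\sqrt3$ | $3\sqrt3$ | $3$ | $1/3$ |
| $1/2$ | $2$ | $4$ | $2$ | $1/2$ |
| $5/9$ | $9/4$ | $27/8$ | $3/2$ | $2/3$ |
| $\ge 1-1/e$ | $e$ | $e$ | $1$ | $1$ |

## 6. Conclusion and Implications

### 6.1. Summary of Findings

A static competitive economy with bounded skills and free choice of organization generates both laws. Cheap communication yields Zipf's law for firms. High stakes yield a constant span, a constant pay step and Pareto wages. Neither result needs a functional form for the skill distribution.

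### 6.2. Empirical and Managerial Implications

The relation $s^b=b^s$ has no free parameter, so it can be tested on the personnel records of deep organizations. It predicts that wider spans come with smaller raises on promotion. It also separates two notions of inequality. In the high-stakes limit, cheaper communication weakly compresses each pay step and thins the wage tail, yet it raises the top wage $V/h$.

### 6.3. Limitations and Future Research

Our results are limit theorems, and at given parameters both distributions have bounded support. The depth in Proposition 1 soon exceeds that of observed firms, so Proposition 2 describes the shape of the size distribution and is not a calibration of its level. The two limits also emphasize different parameters: a wide Zipf range across firms needs a small $h$, while a heavy wage tail needs a moderate one. The elasticity in Corollary 1(c) compares managers across layers, not heads across firms. We do not treat fixed costs of layers, endogenous learning, or skill densities that vanish at the top.

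## Appendix A. Technical Details

The function $q=1/(g\circ Q)$ is Hölder continuous with some exponent $\gamma>0$. Let $q_-$ and $q_+$ be its minimum and maximum. Then $q_-p\le Q(p)\le q_+p$ and $0<q_-\le\Delta$.

The two lemmas below hold for every $N$ with $D(N)<\infty$. For such $N$, the function $X$ is nonincreasing on $[-1,\infty)$, and it is strictly decreasing and Lipschitz on $[0,D]$. Define

$$
C(r)=-h\int_r^D X'(t)\,w(t+1)\,dt\quad(0\le r\le D),\qquad P=w(0)+C(0),
$$

with $C=0$ beyond $D$. The *cost* of a hierarchy is its wage bill per problem plus $Vu_L$, so that profit is one minus cost. The *chain* starting at $r\in[0,1]$ consists of all positions $r,r+1,\dots$ that lie below $D$.

**Lemma A.1.** *The function $w$ is positive and strictly increasing on $[0,D]$, and*

$$
C(r)=hX(r)w(r+1)+C(r+1)\quad(r\ge0),\qquad w(0)=(1-h\Delta)\,w(1). \tag{4}
$$

*If position $r$ is paid $w(r)$, every hierarchy costs at least $P$. A hierarchy that does not employ position $D$ costs exactly $P$ if and only if it is a chain.*

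**Lemma A.2.** *Let $c=hNq_-$ and $a=hNq_+$.*

*(a) On $[0,D)$, $-R'\ge cR$ and $w'\ge cw$.*

*(b) For $1\le r\le D-\frac12$, $R(r-1)\le4c^{-2}R(r)$. For $r\ge0$, $w(r+1)\le4c^{-2}(1-h\Delta)^{-1}w(r)$.*

*(c) Suppose $a\le\frac14$, and let $\rho\le2a$ be the smaller root of $\rho(1-\rho)=a$. Then $R(r)\le\rho R(r-1)$ for $r\ge1$, and $w(r+1)\le w(r)/(1-\rho)$ for $r\ge0$.*

## Appendix B. Proofs of Statements

### Proof of Lemma A.1

By (2) and (3),

$$
C'(t)=hX'(t)w(t+1)=-hX(t-1)w'(t)\qquad(0<t<D,\ t\ne1). \tag{5}
$$

For $r\ge D-1$, both sides of the first identity in (4) equal $VX(r)$. For $r<D-1$, their derivatives agree by (5). This proves the first identity.

Since $X(t-1)=1/h$ for $t<1$, equation (5) shows that $w+C=P$ on $[0,1]$. Hence $w(1)-w(0)=C(0)-C(1)=h\Delta w(1)$, which is the second identity.

Suppose that $w$ has a zero in $[1,D)$, and let $r$ be the largest one. Then $w(t+1)>0$ for $t>r-1$, so $C(r-1)>C(r)$. But (4) gives $C(r-1)=C(r)$, a contradiction. Thus $w>0$ on $[1,\infty)$. Now (3) gives $w'>0$ on $[0,D)$, and (4) gives $w(0)>0$.

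For $y>0$, let $F_y(t)=hy\,w(t)+C(t)$. This function is constant for $t\ge D$, and by (5),

$$
F_y'(t)=h\,\big(y-X(t-1)\big)\,w'(t).
$$

So on $[0,D]$ the function $F_{1/h}$ has minimum $P$, attained exactly on $[0,1]$. For $0\le r<D$, the function $F_{X(r)}$ has the unique minimizer $\min\{r+1,D\}$ on $[0,D]$, and its minimum is $C(r)$ by (4).

Take a hierarchy with positions $r_0<\dots<r_L\le D$, and put $r_{L+1}=D$. Since $VX(r_L)=F_{X(r_L)}(D)$, its cost is

$$
F_{1/h}(r_0)+\sum_{l=0}^{L}\big[F_{X(r_l)}(r_{l+1})-C(r_l)\big].
$$

The first term is at least $P$, and each bracket is nonnegative. If $r_L<D$, equality holds throughout exactly when $r_0\le1$ and $r_{l+1}=\min\{r_l+1,D\}$ for all $l$. This says that the hierarchy is a chain. ∎

### Proof of Lemma A.2

(a) Use $X(r-1)\ge X(r)\ge q_-R(r)$ in (2), and $w(r+1)\ge w(r)$ in (3).

(b) For $\frac12\le r\le D-\frac12$, integrating (2) over $[r,r+\frac12]$ gives $R(r)\ge\frac c2R(r-\frac12)$. Applying this twice proves the first claim.

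For $\frac12\le r\le D$, integrating (3) over $[r-\frac12,r]$ gives $w(r)\ge\frac c2w(r+\frac12)$. This also holds for $r>D$, because $c<1$. Applying it twice proves the second claim for $r\ge\frac12$. For $r<\frac12$, use (4) to get $w(r+1)\le w(\frac32)\le\frac2cw(1)\le\frac{2}{c(1-h\Delta)}w(r)$.

(c) Both claims are trivial for $r\ge D$. Suppose that they hold at $r+1,r+2,\dots$. For $1\le r<D$, integrating (2) gives

$$
R(r)\le a\int_{r-1}^\infty R\le aR(r-1)+a\sum_{j\ge0}R(r+j)\le aR(r-1)+\rho R(r),
$$

so $R(r)\le\rho R(r-1)$. For $0\le r<D$, integrating (3) gives $w(r+1)-w(r)\le aw(r+2)\le\rho w(r+1)$. Backward induction completes the proof. ∎

### Proof of Lemma 1

*Existence.* Continue (2) past $D$ by setting $Q(p)=0$ for $p<0$. The solution depends continuously on $N$, uniformly on compact sets. If $D<\infty$, it is strictly decreasing on $[0,D+1]$. Hence $\{N:D(N)<\infty\}$ is open in $(0,1]$, and $D$ is continuous on this set. So is $P$, which is obtained from $R$ by finitely many integrations.

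At $N=1$ we have $D=1$ and $P=V/h>1$. Let $(N_*,1]$ be the maximal interval on which $D<\infty$. It does not depend on $V$. If $N$ lies in this interval and $hNq_+\le\frac14$, Lemma A.2(c) gives $1-N=R(1)\le\frac12$. Therefore $N_*\ge\min\{\frac12,1/(4hq_+)\}>0$. By maximality $D(N_*)=\infty$, and so $D(N)\to\infty$ as $N\downarrow N_*$.

Apply Lemma A.1 to the one-layer hierarchy at position $D/2$. With Lemma A.2(a), this gives

$$
P\le w(D/2)+VX(D/2)\le V(h^{-1}+q_+)\,e^{-cD/2}\to0\qquad(N\downarrow N_*).
$$

So $P=1$ for some $N\in(N_*,1)$, and $D>1$ at this $N$. By Lemma A.1, chains break even and no hierarchy earns more.

Give the chain starting at $r\in[0,1)$ the mass $N\,dr$. Demand for positions in $dr$ is then $hNX(r-1)\,dr$, which equals the supply $-R'(r)\,dr$. We have constructed an equilibrium $(\nu,W)$, with $W(X(r))=w(r)$.

*Uniqueness of the allocation.* Let $(\tilde\nu,\tilde W)$ be another equilibrium. At any bounded wage schedule, all market-clearing allocations have the same total wage bill. Comparing total profits at $W$ and at $\tilde W$ shows that $\nu$ and $\tilde\nu$ have the same net output. Each therefore breaks even, almost everywhere, at the other's wages.

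Single positions have no mass in supply, so Lemma A.1 shows that $\tilde\nu$ is carried by chains starting in $[0,1)$. In these chains the positions in $[0,1)$ serve only as workers. Market clearing then forces $\tilde\nu=\nu$.

*Uniqueness of wages.* Put $\tilde w(r)=\tilde W(X(r))$ on $[0,D)$ and $\tilde w=V/h$ on $[D,\infty)$. Let $E\subset[0,D)$ be the set of positions on chains that start in $[0,1)$ and break even at $\tilde W$. It has full measure. Replacing $r\in E$ in its chain by $t\in E$ with $|t-r|<1$ cannot lower cost, so

$$
X(r-1)\,[\tilde w(t)-\tilde w(r)]+\tilde w(r+1)\,[X(t)-X(r)]\ge0 .
$$

Here $X(r-1)\ge X(D-1)>0$ and $\tilde w$ is bounded. Exchanging $r$ and $t$ shows that $\tilde w$ is Lipschitz on $E$. Let $\hat w$ be its continuous extension from $E$ to $[0,D]$, and put $\hat w=V/h$ beyond $D$. Letting $t\to r$ from both sides shows that $\hat w$ satisfies the differential equation in (3) almost everywhere.

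It remains to find $\hat w(D)$. Removing a head $r\in E$ near $D$ cannot lower cost, so $VX(r-1)\ge hX(r-1)\tilde w(r)+VX(r)$. Letting $r\to D$ gives $\hat w(D)\le V/h$. Adding a layer $t\in E$ above a fixed head $r\in E$ cannot lower cost either, so $hX(r)\tilde w(t)+VX(t)\ge VX(r)$. Letting $t\to D$ gives $\hat w(D)\ge V/h$. Hence $\hat w=w$. ∎

### Proof of Proposition 1

For small $h$, Lemma A.2(c) applies with $\rho=O(h)$. It gives $N=1-R(1)=1-O(h)$ and $R(r)\le\rho^{\lfloor r\rfloor}$. Iterating (4) and using $P=1$, we obtain

$$
1=w(0)+h\sum_{0\le j<D}X(j)\,w(j+1). \tag{6}
$$

The $j$th summand is at most $q_+\rho^j(1-\rho)^{-j-1}w(0)$. Hence $w(0)=1-O(h)$.

By (3) and Lemma A.2(c), $w'/w=(1+O(h))\,hq(R)$. Hölder continuity gives $\int_0^Dq(R(r))\,dr=q_0D+O(1)$. Therefore

$$
\log\frac Vh+O(h)=\log\frac{w(D)}{w(0)}=(1+O(h))\,h\,\big(q_0D+O(1)\big),
$$

which is the claim. ∎

### Proof of Proposition 2

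Let $h$ be small and put $\kappa=hNq_0$. Let $\beta<1<\sigma$ be the roots of $\lambda e^{-\lambda}=\kappa$, and put $\tau=\sigma-\beta$. Then

$$
\beta\sim hq_0,\qquad\sigma\sim\log(1/h),\qquad e^\sigma=\sigma/\kappa,\qquad\beta e^\tau=\sigma .
$$

The last identity shows that $k(t)=\beta e^{\tau t}$ is a probability density on $[0,1]$. Steps 1–3 prove that, for some $A>0$ independent of $r$,

$$
-R'(r)=(1+O(h))\,Ae^{-\sigma r}\qquad(D-2\le r\le D). \tag{7}
$$

Derivatives at $D$ are taken from the left.

*Step 1: an averaging equation.* Put $J=D/2$ and $Z=-R'-\beta R$. For $r\in[J-1,D]$, Lemma A.2(c) gives $R(r-1)\le2^{3-J}$. Hence

$$
-R'(r)=\big(1+O(2^{-\gamma J})\big)\kappa R(r-1),\qquad\beta R(r)=O(h)\,\kappa R(r-1).
$$

On this interval, therefore, $Z=-(1+O(h))R'$ and $\frac12\le Z(r)/(\kappa R(r-1))\le2$.

The derivative of $e^{-\beta t}R(r-t)$ in $t$ is $e^{-\beta t}Z(r-t)$. So for $r\in[J,D]$,

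$$
\beta\int_0^1e^{-\beta t}Z(r-t)\,dt=\kappa R(r-1)-\beta R(r)=\big(1+O(2^{-\gamma J})\big)Z(r).
$$

The positive function $z(r)=e^{\sigma r}Z(r)$ thus satisfies

$$
z(r)=\int_0^1k(t)\,z(r-t)\,dt+\xi(r),\qquad|\xi(r)|\le\eta\,z(r),\qquad\eta=O(2^{-\gamma D/2}).
$$

Let $M$ and $m$ be the maximum and minimum of $z$ on $[J-1,J]$. By Lemma A.2(b),

$$
\frac Mm\le4e^\sigma\,\frac{R(J-2)}{R(J-1)}=O\big(h^{-3}\log(1/h)\big),\qquad\text{so}\quad M\le h^{-4}m. \tag{8}
$$

*Step 2: removing the error term.* Suppose that a bounded function $v$ satisfies $v=k*v+\zeta$ on $(j,D]$. Let $U(r)$ be the supremum of $v$ on $(j-1,\min\{r,D\}]$. Since $k$ is increasing, it puts mass at most $\frac12$ on $[0,\frac12]$. Thus for $r\ge j$ we have $U(r+\frac12)\le\frac12U(r+\frac12)+\frac12U(r)+\sup|\zeta|$, that is,

$$
U(r+\tfrac12)\le U(r)+2\sup|\zeta|. \tag{9}
$$

Let $y$ equal $z$ on $[J-1,J]$ and solve the Volterra equation $y=k*y$ on $(J,D]$. Apply (9) to $\pm y$. It shows that, for each $j\ge J$, all later values of $y$ lie between its infimum and supremum on $(j-1,j]$. In particular $m\le y\le M$.

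Now apply (9) to $\pm(z-y)$, and put $\delta=\sup|z-y|$. At most $D+1$ half-steps are needed, so $\delta\le4D\eta(M+\delta)$. Proposition 1 gives $1/h=O(D)$, and $D^6\eta$ is bounded. Hence, by (8),

$$
\delta\le8D\eta\,h^{-4}m=O(h)\,m. \tag{10}
$$

*Step 3: $y$ becomes almost constant.* The $n$-fold convolution $k^{*n}(t)$ equals $\beta^ne^{\tau t}$ times the density of a sum of $n$ independent uniform variables on $[0,1]$. It follows that

$$
k^{*2}(t)=\beta\sigma e^{\tau(t-1)}(2-t)\ge\beta\sigma\qquad(1\le t\le2-1/\tau),
$$

$$
k^{*3}(t)\ge\tfrac18\beta\sigma^2e^{\tau(t-2)}\ge\frac{\beta\sigma^2}{8e}\qquad(2-1/\tau\le t\le\tfrac52).
$$

The first inequality holds because $k^{*2}$ is increasing on that interval. For small $h$, the probability density $\bar k=\frac12(k^{*2}+k^{*3})$ is therefore at least $\beta\sigma/2$ on $[1,\frac52]$.

Let $J\le j\le D-3$. For $r\in(j+2,j+3]$, iterating the equation for $y$ gives $y(r)=(\bar k*y)(r)$. This is an average of values of $y$ on $(j-1,r]$. Each of these averages puts density at least $\beta\sigma/2$ on the same interval $[j+\frac12,j+1]$. They thus share a component of mass $\beta\sigma/4$, and

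$$
\operatorname{osc}_{(j+2,\,j+3]}y\le(1-\beta\sigma/4)\operatorname{osc}_{(j-1,\,j]}y,
$$

where osc denotes supremum minus infimum.

Apply this inequality $n=\lfloor(D-2-J)/3\rfloor$ times, starting from $j=J$. By Proposition 1, $\beta\sigma n$ is at least a positive constant times $\log^2(1/h)$. Using (8),

$$
\operatorname{osc}_{[D-2,D]}y\le h^{-4}m\,e^{-\beta\sigma n/4}=O(h)\,m.
$$

Together with (10) and $y\ge m$, this shows that $z=(1+O(h))\,y(D)$ on $[D-2,D]$. Since $-R'=(1+O(h))Z$, we obtain (7).

*Step 4: firm sizes.* The mass of firms is $R(D-1)$, and $S'(r)=-hX'(r-1)S(r)^2>0$ for $r\in[D-1,D]$. Changing variables at $x=S(r)$ gives

$$
x^2f(x)=\frac{R'(r)}{h\,q(R(r-1))\,R'(r-1)\,R(D-1)}.
$$

On $[D-2,D]$ we have $q(R)=(1+O(h))q_0$. By (7), the right side is therefore $(1+O(h))B$, with $B$ independent of $r$. Integrating (7) also gives

$$
\frac{S_{\max}}{S_{\min}}=\frac{X(D-2)}{X(D-1)}=(1+O(h))\,\frac{e^{2\sigma}-1}{e^\sigma-1}\sim\frac{\log(1/h)}{hq_0}.
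$$

Since $f$ integrates to one, $B(S_{\min}^{-1}-S_{\max}^{-1})=1+O(h)$. Hence $B=(1+O(h))S_{\min}$. The last assertion of the proposition follows by integrating $f$. ∎

### Proof of Proposition 3

The ratio $P/V$ does not depend on $V$, and it is continuous and positive in $N\in(N_*,1]$. In equilibrium it equals $1/V$. Hence $N\to N_*>0$ and $D\to\infty$ as $V\to\infty$. Put $\kappa_*=hN_*q_0$.

*Step 1: limiting profiles.* Take any sequence along which $V$, $r$ and $D-r$ tend to infinity. Consider the functions $t\mapsto R(r+t)/R(r)$ and $t\mapsto w(r+t)/w(r)$. By Lemma A.2(b), their logarithmic derivatives are eventually bounded on every compact set. Along a subsequence, they converge locally uniformly to positive functions $\phi$ and $\psi$ on $\mathbb R$.

Lemma A.2(a) gives $R(r+t)\to0$. By (2) and (3), the derivatives also converge locally uniformly, and

$$
\phi'(t)=-\kappa_*\phi(t-1),\qquad\psi'(t)=\kappa_*\psi(t+1).
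$$

Thus $(-1)^n\phi^{(n)}(t)=\kappa_*^n\phi(t-n)>0$ for all $n\ge0$. Bernstein's theorem states that a function on $(0,\infty)$ with these signs is the Laplace transform of a unique positive measure $\mu$ on $[0,\infty)$ (Feller 1971, §XIII.4). By uniqueness of Laplace transforms, the equation for $\phi$ gives $\lambda\,\mu(d\lambda)=\kappa_*e^\lambda\mu(d\lambda)$.

So $\mu$ is carried by the real roots of $\lambda e^{-\lambda}=\kappa_*$. In particular $\kappa_*\le1/e$. Call the roots $\beta\le1\le\sigma$. The relation $\phi(t-1)=-\phi'(t)/\kappa_*$ extends the representation to all $t$, and the same reasoning applies to $\psi(-t)$. We obtain

$$
\phi(t)=A_1e^{-\beta t}+A_2e^{-\sigma t},\qquad\psi(t)=B_1e^{\beta t}+B_2e^{\sigma t},
$$

with nonnegative coefficients.

Set $b=e^\beta$ and $s=e^\sigma$. Then $(\log b)/b=\kappa_*=(\log s)/s$, which is $s^b=b^s$. Part (a) follows if every subsequential limit is $\phi(t)=e^{-\sigma t}$, $\psi(t)=e^{\beta t}$. This is immediate when $\beta=\sigma$.

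*Step 2: selecting the roots.* Suppose $\beta<\sigma$ and fix $\theta\in(\beta,\sigma)$, so that $\kappa_*e^\theta<\theta$. By Lemma A.2(a), there is an $r_0\ge2$ such that, for all large $V$,

$$
hN\,q(p)\,e^\theta<\theta\qquad\text{for all }p\le R(r_0-1). \tag{11}
$$

We claim that $w'/w<\theta$ on $[r_0,D)$. This holds near $D$. If it fails somewhere, let $t$ be the largest point of failure. Then $w(t+1)\le e^\theta w(t)$, and (3) and (11) give $w'(t)/w(t)<\theta$, a contradiction. Therefore $\psi'/\psi\le\theta$ on $\mathbb R$, which forces $B_2=0$.

Next suppose $A_1>0$. Then $-\phi'/\phi\to\beta$ as $t\to\infty$. So, far enough along the subsequence, $-R'/R<\theta$ on some closed unit interval inside $(r_0,D)$. Suppose that this inequality fails at a first later point $t<D$. Then $R(t-1)\le e^\theta R(t)$, and (2) and (11) give $-R'(t)/R(t)<\theta$, a contradiction. The inequality thus holds up to $D$, which is incompatible with $R(D)=0$. Hence $A_1=0$, and (a) is proved.

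*Step 3: depth.* By Lemma A.2(b), $w'/w$ is bounded uniformly in $V$. So (a) gives $\log(w(D)/w(0))=(\beta+o(1))D$. It also gives, uniformly in $j<D$,

$$
X(j)\le e^{-\sigma j+o(D)},\qquad w(j+1)\le w(0)\,e^{\beta j+o(D)}.
$$

Identity (6) holds in every equilibrium. Since $\beta\le\sigma$, it yields $e^{-o(D)}\le w(0)\le1$. As $w(D)=V/h$, we conclude that $\log V\sim\beta D$. ∎

### Proof of Corollary 1

As $r\to\infty$, we have $R(r)\to0$ and hence $Rq(R)/Q(R)\to1$. Proposition 3(a) therefore gives $-X'/X\to\log s$, $S'/S\to\log s$ and $w'/w\to\log b$, uniformly within any bounded distance of $r$. Integrating over unit intervals gives (a). Taking ratios gives (b) and (c), because $\log s/\log b=s/b$. ∎

### Proof of Proposition 4

(a) Write equilibrium net output as $Y(h,V)=N-V\Lambda$, where $\Lambda$ is the mass of unsolved problems. Wages are positive and no hierarchy makes a profit. So $Y(h,V)$ is the largest net output among allocations whose labor demand does not exceed supply. It is therefore nonnegative and nonincreasing in $V$, and it converges as $V\to\infty$.

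For $V\ge2$, using the same allocation at stake $V/2$ gives $Y(h,V/2)\ge Y(h,V)+V\Lambda/2$. Hence $V\Lambda\to0$ and $Y(h,V)\to N_*(h)$.

Let $h'<h$, and multiply the equilibrium allocation for $h'$ by $h'/h$. At communication cost $h$, the scaled allocation uses the same managers and fewer workers, so it is feasible. Thus $hY(h,V)\ge h'Y(h',V)$. Letting $V\to\infty$ shows that $\kappa_*=hN_*q_0$ is nondecreasing in $h$.

The root $\beta$ increases in $\kappa_*$ and the root $\sigma$ decreases, which gives the monotonicity claims. The other claims follow from $\kappa_*<hq_0=h/g(0)$.

(b) Here $q\equiv\Delta$, so $hN\Delta\ge\kappa_*$. Put $\ell=w'/w$ on $[0,D)$ and $\ell=0$ on $[D,\infty)$. Equation (3) becomes

$$
\ell(r)=hN\Delta\exp\int_r^{r+1}\ell(t)\,dt\qquad(0\le r<D).
$$

Let $\lambda_0=\kappa_*$ and $\lambda_{j+1}=\kappa_*e^{\lambda_j}$. Then $\lambda_j\uparrow\beta$, and by induction $\ell\ge\lambda_j$ on $[0,D-j)$. By (4), $w(1)/w(0)=1/(1-h\Delta)$ for every $V$. Letting $V\to\infty$ gives $1/(1-h\Delta)\ge b$. This proves the formula when $b=e$.

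If $b<e$, take any $\theta\in(\beta,\sigma)$. For large $V$, the inequality in (11) holds for all $p\in[0,1]$, so the argument of Step 2 gives $\ell<\theta$ on all of $[0,D)$. Hence $1/(1-h\Delta)\le e^\theta$. Letting $\theta\downarrow\beta$ gives $1/(1-h\Delta)=b<e$, as required. ∎
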